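\documentclass[a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\sd}{sd}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Primitive groups with finite suborbits]{A short proof of the structure theorem for primitive permutation groups with finite suborbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns closed, nonregular, primitive permutation groups in which every orbit of a point stabiliser is finite. S.~M.~Smith showed that such a group is either finite, or one-ended and almost topologically simple, or a large subgroup of a wreath product in product action, or a large subgroup of a box product.

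We give a short proof of this classification that uses only textbook facts about graphs and permutation groups. Discrete and nondiscrete groups are treated together almost throughout, and the tree that underlies a box product is found by a direct count, without the theory of structure trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Primitive groups with finite suborbits}
The orbits of the point stabilisers of a permutation group are its \emph{suborbits}, and the group is \emph{subdegree-finite} if they are all finite. Give the symmetric group $\sym(\Omega)$ the topology of pointwise convergence. Its closed subdegree-finite subgroups are then totally disconnected and locally compact (\emph{tdlc}). In the other direction, a tdlc group induces a closed subdegree-finite group on the cosets of any compact open subgroup $V$, and the induced group is primitive exactly when $V$ is a maximal subgroup.

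As in \cite{smith:main}, we write $\cP$ for the class of permutation groups that are closed, primitive, subdegree-finite and not regular. For $G \in \cP$, the least size of a suborbit with more than one point is denoted $\sd(G)$. Smith \cite{smith:main} proved a theorem of O'Nan--Scott type for $\cP$. His proof draws on a series of earlier papers about ends of graphs, primitive digraphs and normal subgroups. Our purpose is to prove the theorem from first principles in a few pages.

\subsection{Ends and almost topologically simple groups}
Let $G \leq \sym(\Omega)$ lie in $\cP$. An \emph{orbital graph} of $G$ is a graph $(\Omega, \{\alpha,\beta\}^G)$ with $\alpha \neq \beta$. These graphs are connected and locally finite, and the identity map is a quasi-isometry between any two of them. They therefore have the same ends, which are called the \emph{ends of $G$}.

A nontrivial topological group is \emph{topologically simple} if its only closed normal subgroups are itself and the trivial group. The group $G$ is \emph{almost topologically simple} if it has a closed, nonabelian, topologically simple normal subgroup $B$ with $C_G(B) = 1$, so that $B \leq G \leq \aut B$.

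\subsection{Box products and fibrelobes}
Let $H \leq \sym(Y)$ and $F \leq S_m$ be transitive, with $m \geq 2$. We write $H \Wr F$ for the wreath product in its product action on $Y^m$. A \emph{fibre in direction $i$} is a subset of $Y^m$ obtained by fixing every coordinate except the $i$th.

The \emph{box product} $H \boxtimes F$ of \cite{smith:product} acts on a tree-like arrangement of copies of $Y$, called \emph{lobes}, with $m$ lobes through each point. We recall its definition in Section~\ref{sec:box}. Fibres and lobes are both called \emph{fibrelobes}.

\begin{definition}[\cite{smith:main}]
A subgroup $G$ of $H \Wr F$ or $H \boxtimes F$ is \emph{fibrelobe-full} if it is transitive on points and on fibrelobes, the stabiliser in $G$ of a fibrelobe induces on it a group with closure $H$, and the stabiliser in $G$ of a point induces $F$ on the $m$ fibrelobes through that point.
\end{definition}

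\subsection{The theorems}
The following is the classification in question. Containments are up to permutation isomorphism, and the last two types are defined by mutual recursion.

\begin{theorem}[{Smith \cite[Theorem 5]{smith:main}}] \label{thm:main}
Every $G \in \cP$ has exactly one of the following types.
\begin{enumerate}[leftmargin=4em]
\item[\rm(FIN)] $G$ is finite.
\item[\rm(OAS)] $G$ has one end and is almost topologically simple.
\item[\rm(PA)] $G$ has one end and is a primitive, fibrelobe-full subgroup of $H \Wr F$. Here $F$ is finite, transitive and nontrivial, $H \in \cP$ is infinite of type OAS or BP, and $\sd(H) \leq \sd(G)$. Moreover, $G$ is discrete if and only if $H$ is.
\item[\rm(BP)] $G$ is nondiscrete, has $2^{\aleph_0}$ ends, and is a primitive, fibrelobe-full subgroup of $H \boxtimes F$. Here $F$ is finite, transitive and nontrivial, $H \in \cP$ has type FIN, OAS or PA, and $\sd(H) < \sd(G)$.
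\end{enumerate}
\end{theorem}

We also prove the two results that accompany it.

\begin{theorem}[{\cite[Theorem 6]{smith:main}}] \label{thm:normal}
Let $G \in \cP$ be infinite. The intersection $B$ of the nontrivial closed normal subgroups of $G$ is nontrivial, and it is discrete if and only if $G$ is. There are closed normal subgroups $K_1, \ldots, K_m$ of $B$, each infinite, nonabelian and topologically simple, which a point stabiliser of $G$ permutes transitively by conjugation. They generate their direct product $M = K_1 \times \cdots \times K_m$, which is normal in $G$ and dense in $B$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 10]{smith:main}}] \label{cor:iterate}
Every $G \in \cP$ is a primitive subgroup of a group
\[(((H \Wr F_1) \boxtimes F_2) \Wr \cdots \boxtimes F_{n-1}) \Wr F_n,\]
where $H \in \cP$ has type FIN or OAS, and the $F_i$ are finite transitive groups, nontrivial for $1 < i < n$.
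\end{corollary}

These results apply in particular to the group that a non-compact tdlc group induces on the cosets of a compact open maximal subgroup. This is how the topological statements in \cite{smith:main} arise.

\subsection{Comparison with earlier work}
The proof in \cite{smith:main} is the only one we know. It has three parts, and we keep their order.

The first part describes the normal subgroups. For discrete groups it quotes \cite{smith:discrete}. For nondiscrete groups it uses the quasi-centre of Burger and Mozes \cite{BM} together with a theorem of Evans \cite{evans}, and an alternative via \cite[Theorem E]{CM} is sketched. We replace these tools by three short lemmas on transitive subgroups and their centralisers, which are close in spirit to \cite[Section 1.3]{BM}. A case distinction survives in just one step, where a minimal closed normal subgroup of $B$ with finitely many conjugates is found. There our two arguments are adapted from \cite[Theorem 2.3]{smith:discrete} and from \cite[Lemma 1.4.1]{BM} as it is used in \cite{smith:main}.

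The second part constructs the product action. The subgroup $R$ in Lemma~\ref{lem:split} and the coordinates that follow it are those of the finite O'Nan--Scott theorem \cite{LPS}, also used in \cite{smith:discrete, smith:main}. We take $H$ to be simply the group induced on an orbit of $K_1$. This group turns out to be closed already, and a single lemma shows it to be primitive for fibres and lobes alike. That no group has both types OAS and PA appears to need an argument that is not spelled out in \cite{smith:main}. We give one in Proposition~\ref{prop:exclusive}.

The third part treats groups with more than one end. In \cite{smith:main} it rests on M\"oller's theorem \cite{moller:prim}, which is proved using the structure trees of Dicks and Dunwoody \cite{DD}, and on \cite{JW, smith:orbital, smith:digraphs, smith:product}. We quote none of these results. The nested cuts of Lemma~\ref{lem:nested} exist by a theorem of Dunwoody \cite{dunwoody}, and we prove the lemma by Bergman's lexicographic minimisation \cite{bergman}. Primitivity then lets us pass from nested cuts to a cut vertex in two paragraphs. The quantity we minimise there would be the distance in M\"oller's structure tree, but that tree is never built. The idea of refining lobes until they have at most one end is also M\"oller's (see \cite[Section 3]{smith:orbital}). Lemmas~\ref{lem:pingpong} and~\ref{lem:colour} are the cases we need of \cite[Theorem 2.5]{smith:digraphs} and \cite[Proposition 12]{smith:product}, with short proofs.

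\section{Preliminaries}

\subsection{Graphs}
Graphs are simple and undirected. A connected, locally finite graph has more than one end if and only if deleting some finite set of vertices leaves at least two infinite components.

The \emph{lobes} (or blocks) of a connected graph $\Gamma$ are its maximal connected subgraphs that have no cut vertex of their own. We identify a lobe with its vertex set. The lobes partition the edges, two distinct edges belong to the same lobe exactly when some cycle contains both, and the cut vertices are the vertices lying in more than one lobe. If every vertex is a cut vertex, then joining each vertex to the lobes that contain it gives a tree, the \emph{block-cut-vertex tree} of $\Gamma$. See \cite[Section 3.1]{diestel}.

\subsection{Permutation groups}
Permutations act on the right. We write $G_{\{\Lambda\}}$ for the setwise stabiliser of $\Lambda$, and $G_{\{\Lambda\}}|_\Lambda$ for the group it induces on $\Lambda$. We use the following standard facts (see \cite{DM}).
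\begin{enumerate}[label=(P\arabic*)]
\item \label{P:prim} A transitive group $G$ is primitive if and only if $G_\alpha$ is maximal, and if and only if all its orbital graphs are connected. In that case every nontrivial normal subgroup is transitive, and a subgroup normalised by $G_\alpha$ either fixes $\alpha$ or is transitive.
\item \label{P:cent} The centraliser of a transitive group is semiregular.
\item \label{P:reg} A regular primitive group has prime order. In any other primitive group, $G_\alpha$ fixes no point besides $\alpha$. Thus $\sd(G) = \min_{\beta \neq \alpha} |\beta^{G_\alpha}|$ for $G \in \cP$.
\end{enumerate}

\subsection{Permutation groups as topological groups}
Let $G \leq \sym(\Omega)$ lie in $\cP$. Then $\Omega$ is countable, and each set $\{g \in G : \alpha^g = \beta\}$ is compact and open in $G$ (see \cite{woess}). A subgroup $L \leq G$ is discrete if and only if $L_\alpha$ is finite. Setwise stabilisers, and normalisers of closed subgroups, are closed. Any permutation group with a compact point stabiliser is locally compact, and hence closed. We use compactness in the following form.
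\begin{enumerate}[label=(C)]
\item \label{C} If a nonempty family of closed subgroups of $G$ is closed under finite intersections, and every member meets a compact set $S$, then the intersection of the family meets $S$.
\end{enumerate}

The next lemma will be applied both to a fibre and to a lobe.

\begin{lemma} \label{lem:induced}
Let $\Lambda \subseteq \Omega$ have at least two points, and suppose $H := G_{\{\Lambda\}}|_\Lambda$ is transitive. Suppose there is a surjection $p : \Omega \to \Lambda$ such that, for every $g \in G$, the map $\lambda \mapsto p(\lambda^g)$ on $\Lambda$ is either constant or an element of $H$. Then $H$ is closed, subdegree-finite and primitive, and it is discrete if $G$ is.
\end{lemma}

\begin{proof}
For $\alpha \in \Lambda$, the stabiliser $H_\alpha$ is the image of the compact group $G_\alpha \cap G_{\{\Lambda\}}$ under restriction. So it is compact, it has finite orbits, and it is finite if $G_\alpha$ is. For distinct $x, y \in \Lambda$, the map $p$ sends each edge of the connected graph $(\Omega, \{x,y\}^G)$ either to a single point or to an edge of $(\Lambda, \{x,y\}^H)$. The second graph is therefore connected, and $H$ is primitive.
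\end{proof}

\subsection{Box products} \label{sec:box}
Let $H \leq \sym(X_1)$ and $F \leq \sym(X_2)$ be transitive of degree at least two. Let $T$ be a tree with bipartition $V_1, V_2$, in which each vertex of $V_i$ has $|X_i|$ neighbours. Write $T(v)$ for the set of neighbours of $v$. A \emph{legal colouring} is a map $c$ on the vertices of $T$ that restricts to a bijection $T(v) \to X_i$ whenever $v \in V_i$. (In \cite{smith:product} the colour $c(w)$ is placed on all arcs that terminate at $w$.)

Suppose $g \in \aut T$ preserves $V_1$ and $V_2$. Its \emph{local action} at $v \in V_i$ is the permutation of $X_i$ given by $c(w) \mapsto c(w^g)$ for $w \in T(v)$. The automorphisms whose local actions lie in $H$ at every vertex of $V_1$, and in $F$ at every vertex of $V_2$, form a group. The group it induces on $V_2$ is $H \boxtimes F$. Its points are the elements of $V_2$, and its lobes are the sets $T(v)$ with $v \in V_1$. Up to permutation isomorphism it does not depend on $c$ \cite[Proposition 11]{smith:product}.

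\section{The proof part I: Normal subgroups}

In this section and the next two, $G \leq \sym(\Omega)$ is an infinite group in $\cP$ and $\alpha \in \Omega$.

\begin{lemma} \label{lem:finite}
If $S \subseteq G$ generates a transitive group, then so does some finite subset of $S$.
\end{lemma}

\begin{proof}
Fix an orbital graph. Finitely many elements of $S$ generate a group $L$ such that $\alpha^L$ contains all the neighbours of $\alpha$. Then $\alpha^L$ contains the neighbours of each of its points, so $\alpha^L = \Omega$.
\end{proof}

\begin{lemma} \label{lem:centraliser}
If $1 \neq N \unlhd G$, then $C_G(N) = 1$.
\end{lemma}

\begin{proof}
Suppose $C := C_G(N)$ is nontrivial. Then $C$ and $N$ are both transitive, so both are regular by \ref{P:cent}. By Lemma~\ref{lem:finite}, $N$ is finitely generated. For $x \in N$ and $u \in G_\alpha$, the conjugate $x^u$ is the only element of $N$ that takes $\alpha$ to $\alpha^{xu}$. Since $G = CG_\alpha$ and suborbits are finite, $x$ has finitely many conjugates in $G$. Applying this to the generators of $N$ shows that $C$ has finite index in $G$. Hence $Z(N) = N \cap C$ is nontrivial.

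Every nontrivial characteristic subgroup of $N$ is transitive, and so equals $N$. Thus $N$ is an infinite, finitely generated abelian group. But then its squares form a proper nontrivial characteristic subgroup, a contradiction.
\end{proof}

\begin{lemma} \label{lem:discrete}
If $1 \neq L \unlhd N \unlhd G$ and $L$ is discrete, then $G$ is discrete.
\end{lemma}

\begin{proof}
Take $1 \neq x \in L$. The map $N \to L$ given by $n \mapsto x^n$ is continuous, so $C_N(x)$ is open in $N$. The same then holds for every $G$-conjugate of $x$. By Lemma~\ref{lem:finite}, finitely many of these conjugates generate a transitive group. Its centraliser in $N$ is open in $N$ and semiregular, so $N$ is discrete. Now repeat the argument for $N \unlhd G \unlhd G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Normal subgroups that intersect trivially commute. So by Lemma~\ref{lem:centraliser}, the nontrivial closed normal subgroups of $G$ are closed under finite intersections. Each is transitive, and so meets the compact set $\{g \in G : \alpha^g = \beta\}$, where $\beta \neq \alpha$ is fixed. By \ref{C}, their intersection $B$ is nontrivial. Hence $G = BG_\alpha$. By Lemma~\ref{lem:discrete}, $B$ is discrete if and only if $G$ is.

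We claim that $B$ has a minimal nontrivial closed normal subgroup $K$ with finitely many $G$-conjugates. Note that the conjugates of any such $K$ are again minimal, so distinct ones intersect trivially and commute.

Suppose first that $G_\alpha$ is finite. Then every normal subgroup of $B$ has finitely many $G$-conjugates. By Lemma~\ref{lem:finite}, $B$ is finitely generated, so it has a maximal proper normal subgroup. The $G$-conjugates $L_1, \ldots, L_r$ of this subgroup have trivial intersection, by the definition of $B$. Let $K$ be the last nontrivial term of the series $B \geq L_1 \geq L_1 \cap L_2 \geq \cdots$. Then $K \cap L_j = 1$ for some $j$, so $K \cong B/L_j$ is simple, and the claim holds.

Suppose instead that $G_\alpha$ is infinite. By Lemma~\ref{lem:discrete}, no nontrivial normal subgroup $L$ of $B$ is semiregular. Fix an orbital graph, and let $S$ be the compact set of elements of $G_\alpha$ that move some neighbour of $\alpha$. If $L$ missed $S$ then, conjugating by $B$, every $L_\omega$ would fix all neighbours of $\omega$, and $L$ would be semiregular by connectedness. So every such $L$ meets $S$. As $1 \notin S$, Zorn's lemma and \ref{C} give a minimal nontrivial closed normal subgroup $K$ of $B$. By Lemma~\ref{lem:finite}, finitely many conjugates of $K$ generate a transitive group. Any further conjugate would centralise this group and so be semiregular. There is thus no further conjugate, and the claim is proved.

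Let $K = K_1, \ldots, K_m$ be the conjugates of $K$. They are permuted transitively by $G_\alpha$, since $G = BG_\alpha$. Their product $M$ is normal in $G$, so it is transitive and its closure is $B$. In particular the $K_i$ are infinite. By Lemma~\ref{lem:centraliser} we have $Z(M) = 1$. Hence the $K_i$ are nonabelian, and the product is direct, because $K_i \cap \prod_{j \neq i} K_j \leq Z(M)$. Finally, a closed normal subgroup of $K_i$ is normalised by $M$, hence by $B$, and so it is trivial or equal to $K_i$.
\end{proof}

We keep the notation $B$, $M$ and $K = K_1, \ldots, K_m$. If $m = 1$ then $B = K$, and $G$ is almost topologically simple by Lemma~\ref{lem:centraliser}.

\section{The proof part II: $G$ is not almost topologically simple}

Our aim in this section is the following result and its converse, Proposition~\ref{prop:exclusive}.

\begin{proposition} \label{prop:PA}
Suppose $G$ is not almost topologically simple. Then $G$ has one end and is a fibrelobe-full subgroup of $H \Wr F$, where $F \leq S_m$ is transitive, $m \geq 2$, and $H \in \cP$ is infinite and almost topologically simple. Furthermore $\sd(H) \leq \sd(G)$, and $H$ is discrete if and only if $G$ is.
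\end{proposition}

We begin by splitting the point stabiliser of $M$.

\begin{lemma} \label{lem:split}
We have $M_\alpha = (K_1)_\alpha \times \cdots \times (K_m)_\alpha$.
\end{lemma}

\begin{proof}
Let $R_i$ be the projection of $M_\alpha$ to $K_i$, and put $R := R_1 \times \cdots \times R_m$. It suffices to show that $R$ fixes $\alpha$. Suppose not. Since $G_\alpha$ normalises $R$, it follows from \ref{P:prim} that $R$ is transitive. Now $R$ and $M_\alpha$ induce the same automorphisms of $K$ by conjugation, so $R$ normalises $K_\alpha$. Hence $K_\alpha$ fixes every point, and $K$ is discrete. By Lemma~\ref{lem:discrete}, $G_\alpha$ is finite. But then $R$ is finite, and cannot be transitive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PA}]
By hypothesis $m \geq 2$. Put $Y := \alpha^K$ and $H := G_{\{Y\}}|_Y$, and let $F \leq S_m$ be the transitive group that $G_\alpha$ induces on the $K_i$. Choose $t_i \in G_\alpha$ with $K^{t_i} = K_i$ and $t_1 = 1$. By Lemma~\ref{lem:split}, the rule
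\[
\alpha^{k_1^{t_1} \cdots k_m^{t_m}} \longleftrightarrow (\alpha^{k_1}, \ldots, \alpha^{k_m}) \qquad (k_1, \ldots, k_m \in K)
\]
identifies $\Omega$ with $Y^m$. For $k \in K$, the element $k^{t_i}$ acts as $k$ on the $i$th coordinate and fixes the other coordinates. So the fibres in direction $i$ are the orbits of $K_i$, and $Y$ is itself the fibre $Y \times \{\alpha\}^{m-1}$.

Let $u \in G_\alpha$ induce $\sigma \in F$. The element $h_i := t_i u t_{i^\sigma}^{-1}$ fixes $\alpha$ and normalises $K$, so it stabilises $Y$. For $k \in K$ we have $(k^{t_i})^u = (k^{h_i})^{t_{i^\sigma}}$ and $\alpha^{k^{h_i}} = (\alpha^k)^{h_i}$. Therefore $u$ applies $h_i$ to the $i$th coordinate and moves the result to position $i^\sigma$. Hence $G = MG_\alpha \leq H \Wr F$. The stabiliser $G_\alpha$ induces $F$ on the fibres through $\alpha$, so $G$ is transitive on fibres. By the definition of $H$, it is fibrelobe-full.

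Let $p : Y^m \to Y$ be the first coordinate. As $G \leq H \Wr F$, Lemma~\ref{lem:induced} applies to $p$. Since $Y$ is infinite, $H \in \cP$. The lemma also shows that $H$ is discrete if $G$ is, and the converse holds because $G_\alpha \leq H_\alpha \Wr F$.

The group $G_{\{Y\}}$ preserves the first direction, so it normalises $K$ and commutes with $p$. As $K$ acts on the first coordinate only, restriction is an isomorphism of topological groups from $K$ onto $K|_Y$. So $K|_Y$ is a nonabelian, topologically simple normal subgroup of $H$, and it is closed because its point stabilisers are compact. By Lemma~\ref{lem:centraliser}, applied to $H$, the group $H$ is almost topologically simple.

Any orbit of $G_\alpha$ other than $\{\alpha\}$ contains a point $\beta$ with $p(\beta) \neq \alpha$, because $F$ is transitive. The map $p$ sends the orbit of $\beta$ under $G_\alpha \cap G_{\{Y\}}$ onto $p(\beta)^{H_\alpha}$. Thus $|\beta^{G_\alpha}| \geq \sd(H)$, and so $\sd(G) \geq \sd(H)$.

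Lastly, take distinct $x, y \in Y$. The orbital graph $(\Omega, \{x,y\}^G)$ consists of a copy of $(Y, \{x,y\}^H)$ in every fibre. It is therefore the Cartesian product of two infinite connected graphs, with vertex sets $Y$ and $Y' := Y^{m-1}$. Every finite set of vertices lies in a set $S \times S'$ with $S$ and $S'$ finite. The complement of $S \times S'$ is the union of the connected sets $\{a\} \times Y'$ for $a \notin S$ and $Y \times \{b\}$ for $b \notin S'$. Each set of the first kind meets each set of the second, so this complement is connected. Hence $G$ has one end.
\end{proof}

\begin{proposition} \label{prop:exclusive}
Suppose $G$ is a fibrelobe-full subgroup of some product $H \Wr F$, with $H \in \cP$ and $F$ transitive of finite degree $n \geq 2$. Then $G$ is not almost topologically simple.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of fibres in the first direction. Fix $\Lambda \in \cF$ and distinct $x, y \in \Lambda$, and put $J := G_{\{\Lambda\}}$. The group $J$ is primitive on the infinite set $\Lambda$, since it has the same orbital graphs there as $H$. It acts on $\cF$ as a subgroup of a point stabiliser in $H \Wr S_{n-1}$, so its orbits on $\cF$ are finite.

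The kernel of $J$ on a finite union of these orbits is closed, normal and of finite index in $J$. It is therefore nontrivial on $\Lambda$, hence transitive on $\Lambda$, and so it contains an element taking $x$ to $y$. By \ref{C}, the intersection $N$ of all these kernels is nontrivial. Note that $N$ is the subgroup of $G$ that stabilises every member of $\cF$, so it is closed and intransitive.

The kernel of the action of $G$ on the $n$ directions is closed, normal and of finite index, so it contains $B$. Hence $B$ normalises $N$, and $N \cap B \geq [N,B] \neq 1$ by Lemma~\ref{lem:centraliser}. As $N \cap B$ is intransitive, $B$ is not topologically simple. But a topologically simple closed normal subgroup of $G$ would contain $B$, and so equal it.
\end{proof}

\section{The proof part III: $G$ has more than one end}

In this section we prove the following.

\begin{proposition} \label{prop:BP}
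Suppose $G$ has more than one end. Then $G$ is nondiscrete, has $2^{\aleph_0}$ ends, and is a fibrelobe-full subgroup of $H \boxtimes F$. Here $F$ is finite, transitive and nontrivial, $H \in \cP$ has at most one end, and $\sd(H) < \sd(G)$.
\end{proposition}

\subsection{Finding a cut vertex}
List the orbital graphs of $G$ as $\Gamma_1, \Gamma_2, \ldots$. For $A \subseteq \Omega$, put $A^* := \Omega \setminus A$, and let $\delta_k(A)$ be the number of edges of $\Gamma_k$ that \emph{leave} $A$, that is, join $A$ to $A^*$. Call $A$ a \emph{cut} if $A$ and $A^*$ are infinite and $\delta_1(A)$ is finite. Every $\delta_k(A)$ is then finite, because an edge of $\Gamma_k$ joins points at a fixed distance in $\Gamma_1$. Two cuts $A$ and $A'$ are \emph{nested} if one of $A$, $A^*$ is disjoint from one of $A'$, $A'^*$.

\begin{lemma} \label{lem:nested}
If $G$ has more than one end, then there is a cut $A$ that is nested with $A^g$ for all $g \in G$.
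\end{lemma}

\begin{proof}
Let $\cM_0$ be the set of cuts, which is nonempty by hypothesis. For $k \geq 1$, let $\mu_k$ be the least value of $\delta_k$ on $\cM_{k-1}$, and let $\cM_k$ consist of the members of $\cM_{k-1}$ that attain it. Each $\cM_k$ is invariant under $G$ and under taking complements. It suffices to show that $\cM := \bigcap_k \cM_k$ is nonempty and that any two of its members are nested.

Every $A \in \cM_1$ induces a connected subgraph of $\Gamma_1$. Indeed, each component contributes to $\delta_1(A)$, so there are finitely many and one of them is infinite. That component is a cut, and it would have a smaller value of $\delta_1$ if there were any other component. Consequently $A$ meets every sphere of $\Gamma_1$ whose centre is in $A$.

Fix an edge $\{x,y\}$ of $\Gamma_1$. By edge-transitivity we may choose $A_k \in \cM_k$ with $x \in A_k$ and $y \in A_k^*$. Some subsequence of $(A_k)$ converges pointwise to a set $A$. Spheres are finite, so $A$ meets every sphere about $x$, and $A^*$ meets every sphere about $y$. Both are therefore infinite. Any finitely many edges that leave $A$ also leave $A_k$ for arbitrarily large $k$, so $\delta_j(A) \leq \mu_j$ for all $j$. By induction on $j$, we have $A \in \cM$.

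Now let $A, A' \in \cM$. After replacing $A'$ by its complement if necessary, $A \cap A'$ and $A^* \cap A'^*$ are both infinite. Let $e_k$ be the number of edges of $\Gamma_k$ between $A \setminus A'$ and $A' \setminus A$. Counting edges gives
\[
\delta_k(A \cap A') + \delta_k(A \cup A') + 2e_k = \delta_k(A) + \delta_k(A') = 2\mu_k.
\]
So $A \cap A'$ and $A \cup A'$ are cuts. If both lie in $\cM_{k-1}$, then the equation forces both to lie in $\cM_k$, and forces $e_k = 0$. Hence $e_k = 0$ for all $k$. Since every pair of points is an edge of some $\Gamma_k$, one of $A \setminus A'$ and $A' \setminus A$ is empty.
\end{proof}

\begin{proposition} \label{prop:cutvertex}
If $G$ has more than one end, then some orbital graph of $G$ has a cut vertex.
\end{proposition}

\begin{proof}
Let $\cC$ consist of the translates of the cut in Lemma~\ref{lem:nested} and their complements. For distinct points $x$ and $y$, put
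\[\cC(x,y) := \{A \in \cC : x \in A,\ y \notin A\}.\]
The graph $(\Omega, \{x,y\}^G)$ is connected and edge-transitive, so $\cC(x,y)$ is nonempty. It is also finite. For in this graph, a member $A$ of $\cC(x,y)$ is determined by the set of edges that leave it; this set contains $\{x,y\}$ and is a translate of one fixed finite set, so it lies in a fixed ball about $x$.

Choose $x$ and $y$ with $|\cC(x,y)|$ as small as possible, and let $A \in \cC(x,y)$ be maximal under inclusion. Let $\{a,b\} \in \{x,y\}^G$ with $a \in A$ and $b \notin A$. We show that $b = y$. Any $A' \in \cC(a,y)$ shares the point $a$ with $A$, and neither set contains $y$. Being nested, they are comparable, and so $A' \subseteq A$ by maximality. In particular $b \notin A'$. Thus $\cC(a,y) \subseteq \cC(a,b)$, and these sets are equal because $|\cC(a,b)| = |\cC(x,y)|$ is least. So no member of $\cC$ that contains $a$ separates $b$ from $y$. Taking complements, no member of $\cC$ does, and hence $b = y$. Every edge of $(\Omega, \{x,y\}^G)$ that leaves $A$ therefore ends at $y$. As $A^*$ is infinite, $y$ is a cut vertex.
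\end{proof}

\subsection{The action on the block-cut-vertex tree}
Let $\Gamma$ be any orbital graph of $G$ with a cut vertex. Every point lies in the same finite number $n \geq 2$ of lobes. Let $T$ be the block-cut-vertex tree of $\Gamma$, whose vertices are the points and the lobes. Fix a lobe $\Lambda$ containing $\alpha$. Put $H := G_{\{\Lambda\}}|_\Lambda$, and let $F$ be the group that $G_\alpha$ induces on the $n$ lobes through $\alpha$.

\begin{lemma} \label{lem:flags}
The group $G$ is transitive on the edges of $T$.
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be an edge of $\Gamma$ in $\Lambda$. As $G$ is transitive on the edges of $\Gamma$, each edge of $T$ is a translate of $(x, \Lambda)$ or of $(y, \Lambda)$. If these lay in different orbits, then the two orbits would properly $2$-colour every lobe. Each cycle lies in a lobe, so $\Gamma$ would be bipartite. Its unique bipartition would then contradict primitivity.
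\end{proof}

So the stabiliser $G_v$ of a vertex $v$ of $T$ is transitive on $T(v)$. In particular $H$ and $F$ are transitive. Since $|T(v)| \geq 2$, it also follows that $G_v$ fixes no other vertex of $T$. We write $G_{v,w}$ for $G_v \cap G_w$.

\begin{lemma} \label{lem:pingpong}
If $x, y \in \Omega$ and $v$ is an interior vertex of the path in $T$ from $x$ to $y$, then $G_{x,v} \neq G_{y,v}$.
\end{lemma}

\begin{proof}
Suppose both groups equal $D$. Let $T_x$ and $T_y$ be the components of $T - v$ that contain $x$ and $y$. An element $g \in G_x \setminus D$ maps every vertex $w \notin T_x$ into $T_x$. Indeed, the path from $x$ to $w$ passes through $v$, so the path from $x$ to $w^g$ has $v^g \neq v$ in the corresponding position and avoids $v$. The same holds with $y$ in place of $x$.

As $G_x$ is maximal, $G = \langle G_x, G_y \rangle$. So each element of $G \setminus D$ is a nonempty product of elements taken alternately from $G_x \setminus D$ and $G_y \setminus D$. Such a product sends $v$ into $T_x \cup T_y$. Hence $G_v = D$ fixes $x$, which is impossible.
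\end{proof}

\begin{lemma} \label{lem:lobe}
We have $H \in \cP$ and $n \sd(H) \leq \sd(G)$. The group $G$ is nondiscrete and has $2^{\aleph_0}$ ends.
\end{lemma}

\begin{proof}
Let $p$ send each point of $\Omega$ to the nearest point of $\Lambda$, with distance measured in $T$. This map is the identity on $\Lambda$ and is constant on every other lobe, so Lemma~\ref{lem:induced} applies. If $H$ were regular, then for distinct $x, y \in \Lambda$ both $G_{x,\Lambda}$ and $G_{y,\Lambda}$ would be the pointwise stabiliser of $\Lambda$, contrary to Lemma~\ref{lem:pingpong}. So $H \in \cP$.

Any orbit of $G_\alpha$ on $\Omega \setminus \{\alpha\}$ contains a point $\beta$ such that the path from $\alpha$ to $\beta$ in $T$ begins $\alpha, \Lambda, \gamma$ for some point $\gamma$. Since $G_{\alpha,\beta}$ fixes this path,
\[|\beta^{G_\alpha}| \geq |G_\alpha : G_{\alpha,\Lambda,\gamma}| = n\,|\gamma^{H_\alpha}| \geq n \sd(H).\]

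Suppose $G$ is discrete. Choose distinct $x, v \in \Omega$ for which the finite group $G_{x,v}$ has least order. Let $g \in G_v$ move the first edge of the path from $v$ to $x$, and put $y := x^g$. Then $v$ is interior to the path from $x$ to $y$. So $G_{x,y}$ lies in both $G_{x,v}$ and its conjugate $G_{y,v}$. By minimality the three groups are equal, again contrary to Lemma~\ref{lem:pingpong}.

As $H$ is not regular, $|\Lambda| \geq 3$, and so $T$ has $2^{\aleph_0}$ rays starting at $\alpha$. Each gives a ray in $\Gamma$ when its consecutive points are joined by paths within lobes. Any two of the resulting rays have tails that are separated by a cut vertex. So the countable graph $\Gamma$ has $2^{\aleph_0}$ ends.
\end{proof}

\begin{lemma} \label{lem:colour}
The group $G$ is a fibrelobe-full subgroup of $H \boxtimes F$.
\end{lemma}

\begin{proof}
Take $V_1$ to be the set of lobes and $V_2 := \Omega$, with $X_1 := T(\Lambda)$ and $X_2 := T(\alpha)$. Put $\bar v := \Lambda$ for $v \in V_1$ and $\bar v := \alpha$ for $v \in V_2$. We colour $T$ outwards from $\alpha$. To start, put $t_\alpha := 1$, and $c(w) := w$ for $w \in \{\alpha\} \cup T(\alpha)$. Now let $v \neq \alpha$, and suppose its neighbour $v'$ in the direction of $\alpha$ has received a colour $c(v') \in T(\bar v)$. By Lemma~\ref{lem:flags}, some $t_v \in G$ takes $(v, v')$ to $(\bar v, c(v'))$. Put $c(w) := w^{t_v}$ for the other neighbours $w$ of $v$.

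For every $v$, the map $c$ agrees with $t_v$ on $T(v)$, so $c$ is a legal colouring. The local action of $g \in G$ at $v$ is the permutation of $T(\bar v)$ induced by $t_v^{-1} g\, t_{v^g} \in G_{\bar v}$. It lies in $H$ if $v \in V_1$, and in $F$ if $v \in V_2$. Hence $G \leq H \boxtimes F$. The lobes of this product are those of $\Gamma$, so $G$ is fibrelobe-full by Lemma~\ref{lem:flags} and the definitions of $H$ and $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BP}]
By Proposition~\ref{prop:cutvertex} there is an orbital graph $\Gamma$ with a cut vertex. For every such graph $n \leq \sd(G)$, by Lemma~\ref{lem:lobe}, so we may choose $\Gamma$ with $n$ as large as possible. In view of Lemmas~\ref{lem:lobe} and~\ref{lem:colour}, it only remains to show that $H$ has at most one end.

If it has more, then by Proposition~\ref{prop:cutvertex} some orbital graph $\Delta = (\Lambda, \{x,y\}^H)$ has a cut vertex. The graph $\Gamma' := (\Omega, \{x,y\}^G)$ consists of one copy of $\Delta$ on each lobe of $\Gamma$. Because $T$ is a tree, every cycle of $\Gamma'$ stays within one copy. So the lobes of $\Gamma'$ are the lobes of these copies, and each point lies in at least $2n$ of them. This contradicts the choice of $\Gamma$.
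\end{proof}

\section{The proof part IV: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Groups of type FIN have no ends, those of type BP have infinitely many, and those of types OAS and PA have one. By Proposition~\ref{prop:exclusive}, no group has both of the last two types. So each group has at most one type.

We show by induction on $\sd(G)$ that each infinite $G \in \cP$ has a type. For a given value of $\sd(G)$ we deal first with the groups having more than one end. For such a group, Proposition~\ref{prop:BP} supplies $H \in \cP$ with at most one end and $\sd(H) < \sd(G)$. Either $H$ is finite, or by induction it has type OAS or PA. Thus $G$ has type BP.

Now let $G$ have one end. If it is almost topologically simple, then it has type OAS. Otherwise Proposition~\ref{prop:PA} supplies an infinite, almost topologically simple group $H \in \cP$ with $\sd(H) \leq \sd(G)$. This group has type OAS if it has one end, and if not then it has type BP by the cases already settled. Thus $G$ has type PA.
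\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterate}]
Apply Theorem~\ref{thm:main} to $G$, then to the resulting group $H$, and so on. The types PA and BP alternate, while $\sd$ never increases and drops at each BP step. So we reach a group of type FIN or OAS after finitely many steps. It is immediate from the definitions that both products preserve inclusions in their first factor, so the successive embeddings can be composed. If the innermost or outermost product is a box product, insert there a wreath product with the trivial group of degree one.
\end{proof}

\end{document}
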